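\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Brown-Erd\H os-S\'os configurations in finite groups]{Counting Brown-Erd\H os-S\'os configurations in finite groups by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Solymosi and Wong showed that a dense set of triples $(a,b,ab)$ in an abelian group of order $n$ contains $\Omega(n^3)$ configurations of bounded size with nearly $4/3$ times as many triples as elements. We give a short proof that needs only Jensen's inequality, works in every finite group, and gives constants polynomial in the density.
\end{abstract}

\maketitle

\section{Introduction}

How many edges force a $3$-uniform hypergraph to have a small set of vertices that carries many edges? The best-known question of this kind goes back to work of Brown, Erd\H{o}s and S\'os \cite{BES} from 1973.

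\begin{conjecture}[Brown-Erd\H{o}s-S\'os]\label{conj:BES}
For each fixed $m\geq 6$, an $n$-vertex $3$-uniform hypergraph in which any $m$ vertices span fewer than $m-3$ edges has $o(n^2)$ edges.
\end{conjecture}

The case $m=6$ is a theorem of Ruzsa and Szemer\'edi \cite{RS}. Solymosi \cite{So15} settled $m=7$ when the edges are triples $(a,b,ab)$ in a finite group, and Solymosi and Wong then found that such systems contain far denser configurations than the conjecture predicts. Throughout, an \emph{$(m,r)$-configuration} is a set of $\lceil r\rceil$ triples in which exactly $m$ group elements occur.

\begin{theorem}[Solymosi-Wong {\cite[Theorem 3]{SW}}]\label{thm:SW}
Given $c>0$ and an integer $t\geq2$, there is $\mu_t=\mu_t(c)>0$ with the following property. Any set $S$ of at least $cn^2$ triples $(a,b,ab)$ in an abelian group of order $n$ contains at least $\lfloor \mu_t n^3\rfloor$ configurations with parameters
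\[
\left(\nu,\ \frac{4(\nu-3t)}{3}\Big(1-\frac1{4^t}\Big)\right),\qquad 2^{t+1}\leq \nu\leq 4^t+3t,
\]
where $\nu$ may depend on the configuration.
\end{theorem}

The proof in \cite{SW} applies the regularity lemma repeatedly, in alternation with a counting theorem from \cite{So15} that rests on the hypergraph removal lemma. Soon afterwards, Nenadov, Sudakov and Tyomkyn \cite{NST} and, independently, Long \cite{Lo} proved Conjecture \ref{conj:BES} for all finite groups and found $r$ triples on $O(\sqrt r)$ elements. Both papers use the multidimensional Szemer\'edi theorem and the density Hales-Jewett theorem. The simplest earlier argument we know of is due to Wong \cite{Wo}, who decomposes a large abelian subgroup into cyclic factors and averages over translates of a set of small doubling. This gives $m$ elements spanning $2^{-10}cm^2$ triples. Because of the factor $c$, that bound reaches the density in Theorem \ref{thm:SW} only when $t$ is large in terms of $c$, and it does not come with a count of order $n^3$.

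In this note we derive Theorem \ref{thm:SW}, for all $c$ and $t$, from the following statement, which we prove from scratch.

\begin{theorem}\label{thm:main}
Let $c>0$, let $s\geq2$ be an integer, and put $\nu=3s^2$. Any set $S$ of at least $cn^2$ triples $(a,b,ab)$ in a group of order $n\geq \nu^2c^{-s^3}$ contains at least
\[
\frac{c^{s^3}}{2}\Big(\frac n\nu\Big)^{3s-1}
\]
$(3s^2,s^3)$-configurations, no two of them on the same set of elements.
\end{theorem}

The choice $s=2^{t-1}$ gives Theorem \ref{thm:SW} with the single value $\nu=3\cdot4^{t-1}$ and with $\mu_t$ polynomial in $c$. Commutativity is never used, so we also obtain the version for arbitrary groups \cite[Corollary 4]{SW}, now with the count and without passing to an abelian subgroup. Moreover, since $9s^4\leq 2^{s^3}$, already $2n^{2-1/s^3}$ triples force a $(3s^2,s^3)$-configuration. We do not recover the case $m=7$ of \cite{So15} or the bound $O(\sqrt r)$ of \cite{NST,Lo}; neither is part of Theorem \ref{thm:SW}.

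Our main tool is the identity
\[
(x^{-1}y)(y^{-1}z)=x^{-1}z.
\]
It turns $S$ into a tripartite hypergraph with at least $cn^3$ edges $(x,y,z)$, and at that density complete tripartite subhypergraphs can be counted by convexity.

The ingredients are known. Kr\'al', Serra and Vena \cite{KSV} encode products as triangles in this way to prove the removal lemma for groups, and Cohn and Umans \cite{CU} use the same identity to embed matrix multiplication in a group algebra. A related lift of $S$ to a dense hypergraph occurs in \cite{So15}. Fact \ref{fact:full} below is the standard counting form of a theorem of Erd\H{o}s \cite{Er}. The configuration we find is the matrix multiplication hypergraph (see \cite{Pr}). For $s=2$ it is the octahedron of Gowers and Long \cite{GL}, who count it by the Cauchy-Schwarz inequality in tables with many associative triples. For general $s$, Solymosi \cite{So22} found it among collinear triples of suitably separated planar point sets. What we add is the observation that these ideas together prove Theorem \ref{thm:SW}.

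\section{Some definitions}

Let $G$ be a group of order $n$, and let $S$ be a set of at least $cn^2$ triples $(a,b,ab)\in G^3$. In particular, $c\leq1$. Fix $s\geq2$, put $\nu=3s^2$, and write
\[
\tau(x,y,z)=(x^{-1}y,\ y^{-1}z,\ x^{-1}z).
\]

A \emph{frame} is a tuple $(x_1,\dots,x_s,y_1,\dots,y_s,z_1,\dots,z_s)\in G^{3s}$. Its \emph{labels} are the values of the $\nu$ expressions
\[
x_i^{-1}y_j,\qquad y_j^{-1}z_k,\qquad x_i^{-1}z_k\qquad (1\leq i,j,k\leq s).
\]
The frame is \emph{full} if $\tau(x_i,y_j,z_k)\in S$ for all $i,j,k$, and \emph{proper} if its $\nu$ labels are pairwise distinct.

\begin{fact}\label{fact:full}
A uniformly random frame is full with probability at least $c^{s^3}$.
\end{fact}

\begin{proof}
Let $p(u,v,w)$ be the probability that $\tau(x_i,y_j,z_k)\in S$ for all $i\leq u$, $j\leq v$ and $k\leq w$. The pair $(x_1^{-1}y_1,\,y_1^{-1}z_1)$ is uniformly distributed on $G^2$, so $p(1,1,1)=|S|/n^2\geq c$.

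Given the $y_j$ and $z_k$, let $q$ be the proportion of $x\in G$ such that $\tau(x,y_j,z_k)\in S$ for all $j\leq v$ and $k\leq w$. The $x_i$ are independent, so Jensen's inequality gives
\[
p(s,v,w)=\E(q^s)\geq(\E q)^s=p(1,v,w)^s.
\]
The same argument applies to the second and third coordinates. Hence
\[
p(s,s,s)\geq p(1,s,s)^s\geq p(1,1,s)^{s^2}\geq p(1,1,1)^{s^3}\geq c^{s^3}.\qedhere
\]
\end{proof}

\begin{fact}\label{fact:proper}
A uniformly random frame fails to be proper with probability at most $\nu^2/(2n)$.
\end{fact}

\begin{proof}
Any two of the $\nu$ expressions involve different pairs of variables, so the first contains a variable that the second does not. Fix all the other variables. As this one runs through $G$, the first expression takes each value once and the second stays constant. The two therefore agree with probability $1/n$. Now sum over the $\binom\nu2$ pairs of expressions.
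\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Since $n\geq\nu^2c^{-s^3}$, Facts \ref{fact:full} and \ref{fact:proper} show that at least $\frac12c^{s^3}n^{3s}$ frames are both full and proper. In such a frame the $s^3$ triples $\tau(x_i,y_j,z_k)$ lie in $S$. They are distinct, even as unordered sets, because their labels determine $i$, $j$ and $k$. So they form a $(3s^2,s^3)$-configuration on the set of labels.

A given $\nu$-element set $T\subseteq G$ is the set of labels of at most $n\nu^{3s-1}$ frames. Indeed, there are $n$ choices for $x_1$; then every $y_j$ and every $z_k$ lies in $x_1T$; and then every remaining $x_i$ lies in $y_1T^{-1}$. The number of different sets that carry one of our configurations is thus at least
\[
\frac{\frac12c^{s^3}n^{3s}}{n\nu^{3s-1}}=\frac{c^{s^3}}2\Big(\frac n\nu\Big)^{3s-1},
\]
as required. \qed

\section{Proof of Theorem \ref{thm:SW}}

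It remains to match the parameters; the group need not be abelian. Put
\[
s=2^{t-1},\qquad \nu=3s^2,\qquad N=\nu^2c^{-s^3},\qquad \mu_t=N^{-3}.
\]
Then $2^{t+1}=4s\leq\nu\leq4s^2=4^t$, so $\nu$ is in the required range. If $n<N$, then $\lfloor\mu_tn^3\rfloor=0$ and there is nothing to prove. If $n\geq N$, then Section \ref{sec:main} provides $(\nu,s^3)$-configurations on at least
\[
\frac{c^{s^3}}2\Big(\frac n\nu\Big)^{3s-1}\geq\frac{c^{s^3}}{2\nu^3}\,n^3\geq\frac{c^{3s^3}}{\nu^6}\,n^3=\mu_tn^3
\]
different sets of elements. The number of triples that the theorem asks for is
\[
r=\frac{4(\nu-3t)}3\Big(1-\frac1{4^t}\Big)=4(s^2-t)\Big(1-\frac1{4^t}\Big).
\]
When $t=2$ we have $r=15/2<8=s^3$. When $t\geq3$ we have $s\geq4$, so $r<4s^2\leq s^3$. Each configuration therefore has at least $r$ triples.

Finally, surplus triples can be discarded without losing an element. The $s^2$ triples $\tau(x_i,y_j,z_k)$ with $i+j+k\equiv0\pmod s$ already use every label, and $r\geq s^2$ because $t\leq s^2/2$. Keeping these and any $\lceil r\rceil-s^2$ others leaves a $(\nu,r)$-configuration on the same set of elements. \qed

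\begin{thebibliography}{99}

\bibitem{BES}
W. G. Brown, P. Erd\H{o}s and V. T. S\'os, \emph{Some extremal problems on $r$-graphs}, in: New Directions in the Theory of Graphs, Academic Press, New York, 1973, 53--63.

\bibitem{CU}
H. Cohn and C. Umans, \emph{A group-theoretic approach to fast matrix multiplication}, Proc. 44th IEEE Symposium on Foundations of Computer Science (2003), 438--449.

\bibitem{Er}
P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{GL}
W. T. Gowers and J. Long, \emph{Partial associativity and rough approximate groups}, arXiv:1904.08732.

\bibitem{KSV}
D. Kr\'al', O. Serra and L. Vena, \emph{A combinatorial proof of the Removal Lemma for Groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 971--978.

\bibitem{Lo}
J. Long, \emph{A note on the Brown-Erd\H{o}s-S\'os conjecture in groups}, arXiv:1902.07693.

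\bibitem{NST}
R. Nenadov, B. Sudakov and M. Tyomkyn, \emph{Proof of the Brown-Erd\H{o}s-S\'os conjecture in groups}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 323--333.

\bibitem{Pr}
K. Pratt, \emph{On generalized corners and matrix multiplication}, arXiv:2309.03878.

\bibitem{RS}
I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 939--945.

\bibitem{So15}
J. Solymosi, \emph{The $(7,4)$-conjecture in finite groups}, Combin. Probab. Comput. \textbf{24} (2015), 680--686.

\bibitem{So22}
J. Solymosi, \emph{On the structure of pointsets with many collinear triples}, arXiv:2206.00889.

\bibitem{SW}
J. Solymosi and C. Wong, \emph{The Brown-Erd\H{o}s-S\'os Conjecture in finite abelian groups}, arXiv:1901.09871 (January 2019).

\bibitem{Wo}
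C. Wong, \emph{On the existence of dense substructures in finite groups}, Discrete Math. \textbf{343} (2020), no. 10; arXiv:1902.07819.

\end{thebibliography}

\end{document}
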